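\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ab}{A_0^{\rm bir}}
\newcommand{\wt}{\widetilde}
\newcommand{\dto}{\dashrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Voisin's conjecture for fibred Calabi--Yau varieties]{Voisin's Conjecture for Zero--cycles on Calabi--Yau Varieties Fibred in Fermat Covers}
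\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Voisin's conjecture on $0$-cycles for every Calabi--Yau manifold with a pencil whose generic member is a Calabi--Yau complete intersection of Fermat type, or more generally a Fermat cover of a product of projective spaces. The dimension is arbitrary, and nothing is assumed about the singular fibres, the cohomology or the motive. A second theorem treats certain fibrations over a surface. The proof factors the exchange of the two factors, on a finite quotient of $X\times X$, into birational reflections and Cayley transformations of determinantal varieties.
\end{abstract}

\maketitle

\section{Introduction}

A non-zero holomorphic form of degree at least two makes the Chow group of $0$-cycles of a smooth projective complex variety very large \cite{Mum}. The Bloch--Beilinson philosophy nevertheless predicts that $0$-cycles obey the same multilinear identities as holomorphic forms. If there is just one form, its exterior square is zero, and the prediction reads as follows.

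\begin{conjecture}[Voisin \cite{V1}, {\cite[Conjecture 4.37]{V3}}]\label{conj}
Let $X$ be a smooth projective variety of dimension $n$ with $p_g(X)=1$ and $h^{j,0}(X)=0$ for $0<j<n$. Then all $0$-cycles $a,a'$ of degree zero on $X$ satisfy
\[ a\times a'=(-1)^n\,a'\times a\quad\hbox{in }A_0(X\times X).\]
\end{conjecture}

For surfaces, the companion statement with $p_g=0$ is Bloch's conjecture, of which a proof was recently released \cite{OAI}. Voisin proved Conjecture \ref{conj} for Kummer surfaces and for a ten-dimensional family of K3 surfaces \cite{V1}. For Calabi--Yau hypersurfaces she related it to the generalized Hodge conjecture for $X\times X$ \cite{V2}. Bini, Laterveer and Pacienza \cite{BLP} gave a criterion in dimension at most $5$. It requires a finite-dimensional motive and a transcendental cohomology of rank two, and applies for instance to the Fermat sextic fourfold. Further fourfolds are treated in \cite{Lat}, the Cynk--Hulek varieties of any dimension in \cite{LV}, and the analogue for abelian varieties in \cite{Vial}. The criterion of \cite{BLP} and these results in arbitrary dimension are applied to motives built from curves.

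Here we prove the conjecture for a class of fibred Calabi--Yau manifolds which includes varieties whose motives are not built from curves. The model for the fibres is a smooth complete intersection
\begin{equation}\label{fermat}
 \sum_{j=1}^{rm}a_{ij}u_j^m=0\quad(1\le i\le r)\qquad\hbox{in }\PP^{rm-1}_K,
\end{equation}
where $K$ is the function field of the base. This is an abelian cover of a projective space, branched along hyperplanes defined over $K$. Allowing unequal ramification indices and products of projective spaces leads to the notion of a \emph{Fermat cover} (Definition \ref{def}).

\begin{thm}[=Theorem \ref{main}]
Let $X$ be a Calabi--Yau manifold whose function field is that of a Fermat cover over $\C(t)$. Then Conjecture \ref{conj} holds for $X$.
\end{thm}

The hyperplanes may move with $t$ in any way, and the special fibres are arbitrary. A second variable can be added, provided it enters with low degree.

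\begin{thm}[=Theorem \ref{main2}]
Let $K=\C(t,v)$, and assume that the maximal minors of $(a_{ij})$ are non-zero elements of $\C(t)[v]$ of degree at most $2$ in $v$. Let $X$ be a Calabi--Yau manifold whose function field is that of \eqref{fermat}, or of its quotient by a subgroup of $\mu_m^{rm}\cap SL_{rm}$. Then Conjecture \ref{conj} holds for $X$.
\end{thm}

In dimension three we obtain the conjecture for fibrations in certain K3 surfaces of Picard number $16$ and $14$ (Proposition \ref{three}). Here are two explicit consequences.

\begin{cor}[=Proposition \ref{double}]
Conjecture \ref{conj} holds for the Calabi--Yau resolutions of
\begin{enumerate}
\item the double cover of $\PP^1\times\PP^{n-1}$, $n\ge3$, branched along $2n$ general divisors of bidegrees $(k_j,1)$, where $k_j\ge0$ and $\sum k_j=4$;
\item the double cover of $\PP^1\times\PP^1\times\PP^1$ branched along four general divisors of degree $(1,1,1)$.
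\end{enumerate}
\end{cor}

Up to automorphisms, the first branch divisor depends on $n^2+2n-2$ parameters and the second on $19$.

\begin{cor}[=Proposition \ref{ci}]
Let $B$ be $\PP^1$ or $\PP^1\times\PP^1$, and write $-K_B=L_1+\dots+L_r$ with each $L_i$ trivial or ample. For general $a_{ij}\in H^0(B,L_i)$ and $r(m-1)\ge2$, the equations \eqref{fermat} define a Calabi--Yau manifold in $B\times\PP^{rm-1}$ which satisfies Conjecture \ref{conj}.
\end{cor}

The idea of the proof is the following. An involution of a Calabi--Yau manifold which fixes a divisor has a rationally connected quotient, by an argument of Koll\'ar and Larsen \cite{KL}. It therefore acts as $-1$ on $0$-cycles of degree zero. The exchange $\sigma$ of the factors of $X\times X$ fixes only a subvariety of codimension $n$. However, a finite quotient $Y$ of $X\times X$ has many birational automorphisms. For two arrangements of the same type we construct a transformation whose action on $0$-cycles can be computed, and which becomes an exchange of coordinates when the arrangements coincide. Correcting $\sigma$ by this transformation and by some reflections gives an involution of $Y$ which fixes the whole divisor $t=t'$.

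Several ingredients are classical. The passage to the Gale dual arrangement \cite{EP} is a birational form of Terasoma's description of complete intersections of Fermat type \cite{Ter}. We use the inductive structure of Fermat varieties \cite{KS}. The transformation just mentioned is a fibrewise version of Cayley's automorphism of a determinantal quartic (see \cite{FGGL}), and its r\^ole resembles that of the birational $R$-matrices of geometric crystals \cite{BK}. For the second theorem we pass to a Jacobian fibration, as in \cite{BKL}.

The method needs the fibration. It does not prove Conjecture \ref{conj} for the general quintic threefold, nor for K3 surfaces of Picard number one.

\begin{convention}
Varieties are complex unless another ground field is named. We write $A_0(V)$ for the Chow group of $0$-cycles with rational coefficients. A \emph{Calabi--Yau manifold} is a simply connected smooth projective variety of dimension $n\ge2$, with trivial canonical bundle and with $h^{j,0}=0$ for $0<j<n$. Vectors are multiplied and divided coordinate by coordinate. On a projectivized subspace of $\C^N$, or a product of such, a superscript $\circ$ denotes the open set where no coordinate vanishes.
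\end{convention}

\section{Preliminaries}

\subsection{Warm-up}
For a variety $V$, let $\Ab(V)$ be the group $A_0$ of any smooth projective model. For a disjoint union of varieties we take the direct sum. We use the following standard facts.
\begin{itemize}
\item A smooth point $x\in V$ has a class $[x]\in\Ab(V)$. The points of any dense open subset generate the group.
\item A morphism $f$ of smooth varieties induces a homomorphism with $f_*[x]=[f(x)]$.
\item For a finite group $\Gamma$ of birational automorphisms, pull-back identifies $\Ab(V/\Gamma)$ with $\Ab(V)^\Gamma$.
\item If $V$ is rationally connected, then $\Ab(V)=\QQ$.
\end{itemize}

Fix $m\ge2$ and put $\mu=\mu_m$. Let $e\in\QQ[\mu]$ be the idempotent for which $e\QQ[\mu]$ is the $m$-th cyclotomic field. It projects onto the faithful characters, so it kills every vector fixed by a non-trivial subgroup of $\mu$.

\begin{lemma}\label{boundary}
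Let $U$ be the complement of a simple normal crossing divisor in a smooth projective variety $\bar U$. Let $\wt U\to U$ be a $\mu$-torsor which is ramified along every component of this divisor. Then the restriction $e\Ab(\wt U)\to A_0(\wt U)$ is injective.
\end{lemma}

\begin{proof}
The normalization $U'$ of $\bar U$ in $\wt U$ has abelian quotient singularities. The fibres of a toroidal resolution are rationally chain connected, so $\Ab(\wt U)=A_0(U')$. The kernel of $A_0(U')\to A_0(\wt U)$ is generated by the points of $U'\setminus\wt U$. Each of them is fixed by a non-trivial inertia group, and so is killed by $e$.
\end{proof}

\subsection{Quotients of Calabi--Yau varieties}
The arguments of this subsection are those of Koll\'ar and Larsen \cite{KL}, adapted to $X\times X$ and to quotient singularities. Recall that a smooth projective variety which is not uniruled has pseudo-effective canonical class \cite{BDPP}. Recall also that the base of the maximal rationally connected fibration is not uniruled \cite{GHS}.

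\begin{lemma}\label{parallel}
Let $X$ be a Calabi--Yau manifold, and let $W$ be $X$ or $X\times X$. Let $q\colon W\dto R$ be a dominant map to a smooth projective variety which is not uniruled. Then one of the following holds:
\begin{enumerate}
\item $R$ is a point;
\item $q$ is generically finite, and \'etale at the general point of every prime divisor of $W$;
\item $W=X\times X$, and $q$ factors through one of the projections.
\end{enumerate}
\end{lemma}

\begin{proof}
A Ricci-flat K\"ahler metric on $X$ has holonomy $SU(n)$ \cite{Beau}. Give $W$ this metric, or its square. A saturated subsheaf of $\Omega_W$ has degree $\le0$, and if the degree is $0$ it is a parallel subbundle \cite[Chapter V, \S8]{Kob}.

The map $q$ is defined in codimension one. Let $\mathcal N\subset\Omega_W$ be the saturation of $q^*\Omega_R$. Then $c_1(\mathcal N)=q^*K_R+D$, with $D$ effective and $q^*K_R$ pseudo-effective. Hence $D=0$ and $\mathcal N$ is parallel. The only parallel subbundles are $0$, $\Omega_W$ and, when $W=X\times X$, the two pull-backs of $\Omega_X$. These give the three cases.
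\end{proof}

\begin{corollary}\label{rc}
Let $X$ be a Calabi--Yau manifold.

\noindent{\rm(i)} A uniruled variety dominated by $X$ is rationally connected.

\noindent{\rm(ii)} Let $\Gamma\subset{\rm Bir}(X)\times{\rm Bir}(X)$ be a finite group with projections $\Gamma_1,\Gamma_2$, and assume that both $X/\Gamma_i$ are rationally connected. Then a uniruled variety dominated by $(X\times X)/\Gamma$ is rationally connected.

\noindent{\rm(iii)} Let $f\colon X\times X\dto Y$ be a rational map which is \'etale at the general point $x$ of a prime divisor. Let $\rho\ne{\rm id}$ be a birational involution of $Y$ which is defined at $f(x)$ and fixes it. Then $Y/\rho$ is uniruled.
\end{corollary}

\begin{proof}
For (i) and (ii), apply Lemma \ref{parallel} to the base $R$ of the maximal rationally connected fibration. Case (2) is excluded by dimension. In case (3), $R$ is dominated by $X/\Gamma_1$ or $X/\Gamma_2$, and so it is a point.

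For (iii), let $R$ be a smooth projective model of $Y/\rho$. The map $Y\dto R$ is $\rho$-invariant, so it is not injective in any neighbourhood of $f(x)$. Thus $X\times X\dto R$ falls under none of the three cases, and $R$ is uniruled.
\end{proof}

\begin{lemma}\label{codim2}
Let $F$ be a normal projective variety with quotient singularities, whose canonical sheaf is generated by a form $\omega$. Let $\Gamma$ be a finite group of automorphisms such that $F/\Gamma$ is not uniruled. Then every $\gamma\in\Gamma$ whose fixed locus has codimension $\le2$ preserves $\omega$.
\end{lemma}

\begin{proof}
Let $R\to F/\Gamma$ be a resolution. The divisor $K_R$ is pseudo-effective, and its push-forward is numerically the negative of the branch $\QQ$-divisor of $F\to F/\Gamma$. So this map is \'etale in codimension one, and $K_R$ is numerically equivalent to the discrepancy divisor. A pseudo-effective exceptional divisor is effective, by a lemma of Lazarsfeld (see \cite{KL}). Hence $F/\Gamma$ has canonical singularities, and in particular it is Gorenstein in codimension two \cite{KM}.

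Near a general point $x$ of a codimension two component of the fixed locus of $\gamma$, we can therefore write $\omega=u\theta$, where $u$ is a unit and $\theta$ is pulled back from $F/\Gamma$. The constant $\gamma^*\omega/\omega=\gamma^*u/u$ takes the value $1$ at $x$.
\end{proof}

\section{Fermat covers}

\begin{definition}\label{def}
Let $K\supset\C$ be a field. A \emph{weighted arrangement} over $K$ consists of
\begin{itemize}
\item a subspace $Z\subset K^N$ of dimension $\ge2$ and codimension $r\ge1$, all of whose Pl\"ucker coordinates are non-zero;
\item integers $m_1,\dots,m_N\ge2$;
\item a partition of $\{1,\dots,N\}$ into $r$ \emph{blocks} $J$, each with $\sum_{j\in J}1/m_j=1$.
\end{itemize}
The first condition says that the $N$ hyperplanes $H_j=\{z_j=0\}$ of $\PP(Z)$ are in general position.

A \emph{Fermat cover} over $K$ is a normal, geometrically integral, finite abelian Galois cover $V\to\PP(Z_1)\times\dots\times\PP(Z_q)$, where the $Z_\nu$ are weighted arrangements, which has ramification index $m_j$ along each $H_j$ and is unramified elsewhere.
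\end{definition}

A Fermat cover has quotient singularities. Its canonical class is numerically trivial, because $\sum_j(1-1/m_j)=N-r=\dim Z$ on each factor. A product of Fermat covers is a Fermat cover.

\begin{example}\label{ex}
Suppose the maximal minors of $(a_{ij})$ are non-zero and $r(m-1)\ge2$. Then \eqref{fermat} is a Fermat cover, with $N=rm$, $z_j=u_j^m$, $Z=\ker(a_{ij})$ and all $m_j=m$. So is its quotient by any subgroup of $\mu_m^N\cap SL_N$. The smallest of these quotients is the cyclic cover $w^m=z_1\cdots z_N$ of $\PP(Z)$, where $w=u_1\cdots u_N$. For $m=2$ this gives every double cover of $\PP^{r-1}_K$ branched along $2r$ hyperplanes which are defined over $K$ and in general position.
\end{example}

In the rest of this section the ground field is $\C$.

\subsection{Characters}
Let $F$ be a Fermat cover with group $G$, and assume that its canonical sheaf has a non-zero section $\omega$. This section is then a generator, and $G$ acts on it by a character $\psi_0$. The group $G$ is generated by the inertia groups $I_j$ of the $H_j$. Let $g_j\in I_j$ be the element acting by $\exp(2\pi i/m_j)$ on the conormal direction. Then $\psi_0(g_j)=\exp(2\pi i/m_j)$, and the $g_j$ belonging to one factor have product $1$. In particular, the order of $\psi_0$ and the exponent of $G$ are both equal to the least common multiple of the $m_j$.

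\begin{lemma}\label{char}
If $\psi$ is a character of $G$ with $\ker\psi\ne\ker\psi_0$, then $F/\ker\psi$ is uniruled.
\end{lemma}

\begin{proof}
Suppose that the quotient is not uniruled, and write $\psi(g_j)=\exp(2\pi i a_j/m_j)$. Let $H_j$ and $H_k$ be equal or intersecting, and put $I=I_jI_k$. By Lemma \ref{codim2}, $I\cap\ker\psi\subset\ker\psi_0$. So $\psi_0=\psi^l$ on $I$ for some integer $l$. It follows that $a_j$ is prime to $m_j$, and that
\[ a_j\equiv a_k\pmod{\gcd(m_j,m_k)}.\]

Two hyperplanes are disjoint only if they belong to the same one-dimensional factor. The indices on such a factor are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. In each case, the condition $\sum a_j/m_j\in\mathbb Z$ forces the units $a_j$ to be all $1$ or all $-1$. So the congruence holds for every pair. By the Chinese remainder theorem, $\psi=\psi_0^a$ with $a$ prime to all $m_j$, and the kernels agree.
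\end{proof}

\subsection{Two birational models}
Fix a weighted arrangement $Z\subset\C^N$ and a common multiple $m$ of the $m_j$. Put $\beta_j=1/m_j$. By the cover \emph{defined by} $z^\beta=\prod z_j^{\beta_j}$ we mean the $\mu$-torsor $w^m=\prod z_j^{m\beta_j}$ over $\PP(Z)^\circ$, where $z$ is scaled to have one coordinate equal to $1$. The choice of this coordinate is immaterial, since $\sum\beta_j$ is an integer. We use the same language for other monomials of integral degree in each group of homogeneous coordinates.

Let $A=Z^\perp$. It has dimension $r$, and its Pl\"ucker coordinates are those of $Z$ up to order and sign. So any $r$ of the coordinate functions $\ell_1,\dots,\ell_N\in A^\vee$ form a basis. Put
\[ E_J=\Bigl\{\eta\in\C^J:\sum_{j\in J}\eta_j=0\Bigr\},\qquad \EE=\prod_J\PP(E_J).\]
For $z\in\C^N$ and a block $J$, let $\gamma^z_J=\sum_{j\in J}z_j\ell_j\in A^\vee$.

\begin{lemma}\label{gale}
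For general $z\in\PP(Z)$, any $r-1$ of the forms $\gamma^z_J$ are independent, and all $r$ vanish at a unique point $\xi\in\PP(A)^\circ$. The map
\[ \PP(Z)\dto\PP(A)\times\EE,\qquad z\mapsto(\xi,\eta)=(\xi,z\xi)\]
is birational. It identifies the covers defined by $z^\beta$ and by $(\eta/\xi)^\beta$.
\end{lemma}

\begin{proof}
We first show that for general $\xi\in A$ and $\eta\in\bigoplus E_J$, any given $r-1$ of the forms $\gamma_J^{\eta/\xi}$ are independent. The condition is open, so one example suffices. In each of the $r-1$ blocks concerned, choose two indices $i_J\ne j_J$. Let $\eta$ have entries $1,-1$ there and $0$ elsewhere. The forms are then proportional to
\[ \xi_{j_J}\ell_{i_J}-\xi_{i_J}\ell_{j_J}.\]
At a non-zero $\xi\in A$ with all $\xi_{i_J}=0$, no other coordinate vanishes, and these expressions are independent. Hence they are independent for general $\xi$.

Now let $(\xi,\eta)$ be general. The $r$ forms $\gamma_J^{\eta/\xi}$ vanish at $\xi$. So they satisfy exactly one linear relation, and all its coefficients $c_J$ are non-zero. Multiplying the block $J$ of $\eta/\xi$ by $c_J$ gives a vector $z\in A^\perp=Z$. From $z$ one recovers $\xi$ as the common zero of the $\gamma^z_J$, and then $\eta$ as $z\xi$. Thus $(\xi,\eta)\mapsto z$ is generically injective. Both varieties have dimension $N-r-1$, so it is birational. Finally $z^\beta=(\eta/\xi)^\beta\prod_Jc_J$, because the $\beta_j$ of each block add up to $1$.
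\end{proof}

Let $Z'$ be a second arrangement with the same indices and blocks, and put $A'=Z'^\perp$. For $\lambda\in\C^N$, consider the bilinear form
\[ Q_\lambda(\xi,\xi')=\sum_j\lambda_j\xi_j\xi'_j\qquad\hbox{on }A\times A'.\]
By the Cauchy--Binet formula, its determinant is
\begin{equation}\label{delta}
 \delta(\lambda)=\sum_{|I|=r}p_I(A)\,p_I(A')\prod_{j\in I}\lambda_j,
\end{equation}
where the $p_I$ are the Pl\"ucker coordinates. Define
\[ D_{A,A'}=\bigl\{\lambda\in\PP^{N-1}:\ \delta(\lambda)=0,\ \ \lambda_j\,\partial_j\delta(\lambda)\ne0\hbox{ for all }j\bigr\}.\]
The symmetry $D_{A,A'}=D_{A',A}$ is what makes the proof work. For $\lambda\in D_{A,A'}$ the form $Q_\lambda$ has rank $r-1$. Let $\kappa\in\PP(A)$ and $\kappa'\in\PP(A')$ be its left and right kernels.

\begin{lemma}\label{det}
The variety $D_{A,A'}$ is non-empty. The map $\lambda\mapsto(\kappa,\lambda\kappa)$ is an open immersion of $D_{A,A'}$ into $\PP(A)^\circ\times\PP(Z')^\circ$, with inverse $(\xi,z')\mapsto z'/\xi$.
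\end{lemma}

\begin{proof}
The polynomial $\delta$ is homogeneous and multilinear. Two non-constant factors would be homogeneous polynomials in disjoint sets of variables, and all monomials of $\delta$ would have the same degree in the first set. This is impossible, since every square-free monomial of degree $r$ occurs. So $\delta$ is irreducible. It divides no $\lambda_j\partial_j\delta$, and hence $D_{A,A'}$ is non-empty and smooth of dimension $N-2$.

The adjugate of $Q_\lambda$ is a non-zero multiple of $\kappa\otimes\kappa'$. Therefore $(\partial_j\delta)_j$ is proportional to $(\kappa_j\kappa'_j)_j$, and no coordinate of $\kappa$ vanishes. Moreover $\lambda\kappa\in A'^\perp=Z'$. The map has the stated left inverse, and its target is smooth of dimension $N-2$. So it is an open immersion.
\end{proof}

The maps in these two lemmas are given by linear algebra, so both lemmas apply to families of arrangements.

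\subsection{The Cayley transformation}
Put $U=\PP(A)^\circ\times\PP(A')^\circ\times\EE^\circ$. Combining Lemma \ref{det} with Lemma \ref{gale} for $Z'$ gives a birational map $p\colon D_{A,A'}\dto U$. Exchanging the r\^oles of $A$ and $A'$ gives a second one, $p'$. Explicitly,
\begin{equation}\label{pp}
 p(\lambda)=(\kappa,\ \xi',\ \lambda\kappa\xi'),\qquad p'(\lambda)=(\xi,\ \kappa',\ \lambda\xi\kappa').
\end{equation}
Here $\xi'$, respectively $\xi$, is determined by the condition that the third entry has sum zero on every block. We call $g=p'\circ p^{-1}$ the \emph{Cayley transformation} of $U$.

Let $T$ be the torus $\prod_J\PP(\C^J)^\circ$, and let $\wt T\to T$ be the $\mu$-torsor defined by $\theta^\beta$, $\theta\in T$. Map $U$ to $T$ by $\theta=\eta/(\xi\xi')$. Then $\wt U=U\times_T\wt T$ is the cover defined by $(\eta/\xi\xi')^\beta$. Both $p(\lambda)$ and $p'(\lambda)$ map to the class of $\lambda$ in $T$. So $g$ lifts to a birational automorphism of $\wt U$ over $\wt T$.

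\begin{proposition}\label{cayley}
This lift acts on $e\Ab(\wt U)$ as $(-1)^{r-1}$.
\end{proposition}

\begin{proof}
The boundary of $U$ in $\PP(A)\times\PP(A')\times\EE$ has simple normal crossings, and $\wt U$ is ramified along each of its components. Fix a general $\lambda\in D_{A,A'}$ and a point $s\in\wt T$ above its class. By Lemma \ref{boundary}, it suffices to prove
\begin{equation}\label{goal}
 [p(\lambda),s]=(-1)^{r-1}[p'(\lambda),s]\quad\hbox{in }A_0(\wt U).
\end{equation}

The component $T_1$ of $\wt T$ containing $s$ is a torus of positive dimension. So the reduced point $s$ is cut out in $T_1$ by a list $\tau$ of $\dim T_1\ge1$ regular functions. We work on the smooth variety
\[ M=\PP(A)^\circ\times\PP(A')^\circ\times T_1.\]
Normalize one coordinate of $\xi$, of $\xi'$ and of each block of $\theta$ to be $1$. Then all these coordinates are regular functions on $M$. Number the blocks $J_1,\dots,J_r$, and put
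\[ \Theta_b=\sum_{j\in J_b}\theta_j\xi_j\xi'_j,\qquad Q_b=\sum_{j\in J_b}\lambda_j\xi_j\xi'_j .\]
The part of $\wt U$ above $T_1$ is the common zero locus of the $\Theta_b$. Modulo $\tau$, the function $\Theta_b$ is a non-zero constant multiple of $Q_b$. Since $Q_\lambda$ has rank $r-1$, we can write
\[ Q_1+\dots+Q_r=Q_\lambda=x_1y_1+\dots+x_{r-1}y_{r-1}.\]
Here the $x_i$ are linear forms on $A$ cutting out $\kappa$, and the $y_i$ are linear forms on $A'$ cutting out $\kappa'$.

A list of $\dim M$ regular functions has a localized top Chern class $\langle f_1,f_2,\dots\rangle$, which is a $0$-cycle class on their common zero locus \cite[\S\S2.3, 2.4, 14.1]{Ful}. It is unchanged when the list is multiplied by an invertible matrix of regular functions. It is additive when one entry is written as a product. Its push-forward to the zero locus of a proper sublist is zero, being an intersection with a principal divisor.

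For $0\le k\le r-1$, let $c_k\in A_0(\wt U)$ be the push-forward of
\[ \langle\tau,\ Q_2,\dots,Q_r,\ x_1,\dots,x_k,\ y_{k+1},\dots,y_{r-1}\rangle .\]
This class is indeed supported on $\wt U$, since $Q_\lambda$ vanishes on its support. For $1\le k\le r-1$, let $h$ be the list $x_1,\dots,x_{k-1},y_{k+1},\dots,y_{r-1}$. As $Q_\lambda\equiv x_ky_k$ modulo $h$, we find in $A_0(\wt U)$
\begin{align*}
 c_k+c_{k-1}&=\langle\tau,\ x_ky_k,\ Q_2,\dots,Q_r,\ h\rangle\\
 &=\langle\tau,\ Q_1,\dots,Q_r,\ h\rangle=\langle\tau,\ \Theta_1,\dots,\Theta_r,\ h\rangle=0 .
\end{align*}
The last equality holds because $\Theta_1,\dots,\Theta_r$ is a proper sublist.

By Lemma \ref{gale} applied to $\lambda\kappa\in Z'$, the linear forms $Q_2(\kappa,\cdot),\dots,Q_r(\kappa,\cdot)$ are independent and cut out the point $\xi'$ of \eqref{pp}. So $c_{r-1}=[p(\lambda),s]$. In the same way $c_0=[p'(\lambda),s]$, and \eqref{goal} follows.
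\end{proof}

\section{A general result}

\begin{theorem}\label{main}
Let $X$ be a Calabi--Yau manifold of dimension $n$ whose function field is that of a Fermat cover over $\C(t)$. Then all $a,a'\in A_0(X)$ of degree zero satisfy
\[ a\times a'=(-1)^n\,a'\times a\quad\hbox{in }A_0(X\times X).\]
\end{theorem}

\begin{theorem}\label{main2}
Let $V$ be one of the Fermat covers of Example \ref{ex} over $\C(t,v)$. Assume that the maximal minors of $(a_{ij})$ lie in $\C(t)[v]$ and have degree at most $2$ in $v$. Then the same conclusion holds for any Calabi--Yau manifold with the function field of $V$.
\end{theorem}

The two proofs coincide until the last step. Let $K=\C(B)$, with $B=\mathbb A^1$ or $\mathbb A^2$. Let $V$ be the Fermat cover, $G$ its group, and $m$ the least common multiple of its ramification indices. The group $G$ acts birationally on $X$, and $P=X/G$ is a rational variety. Its general points are pairs $(b,z)$ with $b\in B$ and $z\in\PP(Z_b)$. When there are several projective factors, letters such as $z,\xi,\eta,\lambda$ stand for tuples with one entry per factor. We shrink $B$ so that all the arrangements $Z_b$ are in general position.

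Let $\omega$ be the holomorphic $n$-form of $X$, and let $\chi_0$ be the character by which $G$ acts on it. Dividing $\omega$ by a volume form of $B$ gives a non-zero canonical form on the general fibre $V_b$. So Lemma \ref{char} applies to $V_b$ with $\psi_0=\chi_0$, and to $V_b\times V_{b'}$ with $\psi_0=(\chi_0,\chi_0)$.

The cyclic cover $X/\ker\chi_0$ of $P$ is generated by the ratio $w$ of $\omega$ to a rational $n$-form of $P$. By the Hurwitz formula, the divisor of $w^m$ on the generic fibre of $P$ is congruent to $\sum(m/m_j)H_j$ modulo $m$. Hence $w^m=c\prod z_j^{m/m_j}$ up to $m$-th powers, with $c\in K^*$. The integers $m/m_j$ have no common factor, so we can rescale the coordinates $z_j$ to get $c=1$. In Example \ref{ex} no rescaling is needed, since $\chi_0$ is the determinant.

Put
\[ \Gamma_0=\ker(\chi_0,\chi_0)\subset G\times G,\qquad Y=(X\times X)/\Gamma_0 .\]
Then $Y$ is birational to the $\mu$-cover of $P\times P$ defined by $(zz')^\beta$.

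\begin{lemma}\label{reduce}
{\rm(i)} Every uniruled variety dominated by $Y$ is rationally connected.

\noindent{\rm(ii)} If $a,a'\in A_0(X)$ have degree zero, then $a\times a'$ lies in $e\Ab(Y)\subset A_0(X\times X)$.
\end{lemma}

\begin{proof}
Both projections of $\Gamma_0$ are equal to $G$, so (i) follows from Corollary \ref{rc}(ii).

For (ii), extend the coefficients to $\C$. Since $P$ is rational, we may assume that $a$ and $a'$ are eigenvectors for non-trivial characters $\chi$ and $\chi'$ of $G$. Let $\Gamma=\ker(\chi,\chi')$. If $\Gamma=\Gamma_0$, then $(\chi,\chi')$ is a faithful character of $\mu=(G\times G)/\Gamma_0$, and we are done.

Otherwise $(X\times X)/\Gamma$ is uniruled, by Lemma \ref{char} applied to the fibres. The first projection of $\Gamma$ is $\Gamma_1=\ker\chi^k$, where $k>1$ is the order of $\chi'$. The order of $\chi^k$ divides $m/k$, so $\Gamma_1\ne\ker\chi_0$. By Lemma \ref{char} and Corollary \ref{rc}(i), $X/\Gamma_1$ is rationally connected. The same holds for $X/\Gamma_2$. By Corollary \ref{rc}(ii), $(X\times X)/\Gamma$ is rationally connected. The cycle $a\times a'$ is $\Gamma$-invariant of degree zero, and so it vanishes.
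\end{proof}

Consider the birational automorphisms of $P\times P$ which preserve the class of $(zz')^{m\beta}$ modulo $m$-th powers. Each of them lifts to a birational automorphism of $Y$ commuting with $\mu$, and the lift is unique up to $\mu$. We call such an automorphism \emph{scalar} if its lifts act on $e\Ab(Y)$ as multiplication by elements of the field $e\QQ[\mu]$. The scalar automorphisms form a group. Let $\sigma$ be the exchange of the two factors.

\begin{lemma}\label{enough}
If $\sigma$ is scalar, then Conjecture \ref{conj} holds for $X$.
\end{lemma}

\begin{proof}
The exchange of the factors of $X\times X$ induces a lift of $\sigma$ of order two. It therefore acts on $e\Ab(Y)$ as a sign $\epsilon$. By Lemma \ref{reduce}, $a\times a'=\epsilon\,a'\times a$ for all $a,a'$ of degree zero.

Choose $o\in X$ and put $\pi=\Delta_X-X\times o$. The correspondence $(1-\epsilon\sigma)\circ(\pi\times\pi)$ acts as zero on $A_0(X\times X)$. By the generalized Mumford theorem (\cite{BS}, \cite[Theorem 3.13]{V3}) it acts as zero on holomorphic forms. It multiplies $p_1^*\omega\wedge p_2^*\omega$ by $1-\epsilon(-1)^n$, so $\epsilon=(-1)^n$.
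\end{proof}

\begin{lemma}\label{refl}
Let $\rho\ne{\rm id}$ be a birational involution of $P\times P$ preserving the above class. Assume that $\rho$ is defined at, and fixes, the general point of a prime divisor which dominates both factors. Then $\rho$ is scalar.
\end{lemma}

\begin{proof}
The divisor meets every product of dense open subsets of the factors. So the hypothesis does not depend on the models chosen for the two factors, and $X\times X\dto Y\dto P\times P$ are finite and \'etale over the general point of the divisor. A lift of $\rho$ acts on the fibre of $Y$ over this point by an element of $\mu$. We can therefore choose a lift $\tilde\rho$ which fixes the fibre. Its square lies in $\mu$ and fixes the fibre, so it is the identity.

By Corollary \ref{rc}(iii) and Lemma \ref{reduce}(i), $Y/\tilde\rho$ is rationally connected. Hence $\tilde\rho$ acts as $-1$ on cycles of degree zero, and these include $e\Ab(Y)$.
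\end{proof}

We now change coordinates. Lemma \ref{gale}, applied on both factors, gives birational coordinates $(b,\xi,\eta;\,b',\xi',\eta')$ on $P\times P$. In these, $Y$ is defined by
\begin{equation}\label{class}
 \bigl(\eta\eta'/\xi\xi'\bigr)^\beta .
\end{equation}
Alternatively, apply Lemma \ref{gale} on the first factor only, and put $\lambda=z'/\xi$. By Lemma \ref{det}, the variety
\[ \mathcal D=\bigl\{(b,b',\lambda,\eta):\ \lambda\in D_{A_b,A_{b'}},\ \eta\in\EE^\circ\bigr\}\]
is an open subset of a product of two models of $P$, and it is dense in every fibre over $B\times B$. Over $\mathcal D$ the cover $Y$ is defined by $(\lambda\eta)^\beta$. The symmetry of \eqref{delta} gives a regular involution
\[ \rho\colon\mathcal D\to\mathcal D,\qquad(b,b',\lambda,\eta)\mapsto(b',b,\lambda,\eta),\]
which preserves this monomial.

\begin{proposition}\label{factor}
If $\rho$ is scalar, then so is $\sigma$.
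\end{proposition}

\begin{proof}
Write $\sigma=\sigma_2\sigma_1$, where $\sigma_1$ exchanges $(b,\xi)$ with $(b',\xi')$ and $\sigma_2$ exchanges $\eta$ with $\eta'$. Both preserve \eqref{class}.

We first show that $\sigma_2$ is scalar. Consider a block, say $J=\{1,\dots,k\}$. The functions
\[ x_i=\frac{\eta_1+\dots+\eta_i}{\eta_1+\dots+\eta_{i+1}}\qquad(1\le i\le k-2)\]
are birational coordinates on $\PP(E_J)$. With the normalization $\eta_k=-1$ we have, up to a constant,
\[ \prod_{j\in J}\eta_j^{\beta_j}=\prod_{i=1}^{k-2}x_i^{\beta_1+\dots+\beta_i}(1-x_i)^{\beta_{i+1}} .\]
So the exchange of a single pair $x_i,x'_i$ preserves \eqref{class}. It fixes the divisor $x_i=x'_i$, and is scalar by Lemma \ref{refl}. The involution $\sigma_2$ is the product of these exchanges over all blocks.

Next, for the $\nu$-th projective factor, let $g_\nu$ be the Cayley transformation of the corresponding entries of $(\xi,\xi',\eta')$, leaving all other coordinates fixed. It preserves the entry of $\theta=\eta'/\xi\xi'$, so it has a lift to $Y$ which fixes the radical $(\eta\theta)^\beta$. Giving the other coordinates general values, we obtain a copy of $\wt U$ in $Y$ on which this lift is that of Proposition \ref{cayley}. These copies cover a dense open subset of $Y$. Hence $g_\nu$ is scalar, and so is $g=\prod_\nu g_\nu$.

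Finally, the two coordinate systems are related by $(\xi,\xi',\eta')=p(\lambda)$. By \eqref{pp}, exchanging the first two entries of $p'(\lambda)$ gives the point $p(\lambda)$ formed for the pair $(A_{b'},A_b)$. This says that $\sigma_1g=\rho$. Thus $\sigma=\sigma_2\,\rho\,g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $B$ is a curve. So $\{b=b'\}$ is a prime divisor of $\mathcal D$. It dominates both factors and is fixed pointwise by $\rho$. By Lemma \ref{refl}, $\rho$ is scalar. We conclude by Proposition \ref{factor} and Lemma \ref{enough}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Again it suffices to show that $\rho$ is scalar. Write $b=(t,v)$ and $b'=(t',v')$. Let $S$ be the $\mu$-cover defined by $(\lambda\eta)^\beta$ of the space of all $(t,t',\lambda,\eta)$, where $\lambda\in(\PP^{N-1})^\circ$, $\eta\in\EE^\circ$, and $t,t'$ avoid the poles of the minors $p_I$. The equation
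\[ \sum_Ip_I(t,v)\,p_I(t',v')\prod_{j\in I}\lambda_j=0,\]
homogenized to bidegree $(2,2)$ in $(v,v')$, defines a family $C\subset S\times\PP^1\times\PP^1$. The part of $Y$ above $\mathcal D$ is an open subset of $C$. We lift $\rho$ to the involution of $C$ which exchanges $(t,v)$ with $(t',v')$ and fixes the other coordinates, including the radical. It covers an involution of $S$ which is the identity where $t=t'$.

For general $t$, the fibre $X_t$ of $X\dto\PP^1$ carries the non-zero canonical form $\omega/dt$. Its exterior product with itself is $\Gamma_0$-invariant, so $(X_t\times X_t)/\Gamma_0$ is not uniruled. A singular curve of bidegree $(2,2)$ is covered by rational curves, and so is $\PP^1\times\PP^1$. Hence the fibre of $C\to S$ through a general point of the divisor $\{t=t'\}$ of $Y$ is a smooth curve of genus one. Replace $S$ by the $\rho$-stable open set over which the fibres are smooth curves.

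Let $\mathcal J\to S$ be the relative Jacobian, and consider
\[ f\colon C\to\mathcal J,\qquad y\mapsto\OO(4y)\otimes\OO(-1,-1).\]
This map is finite, \'etale and $\rho$-equivariant. Two points with the same image differ by a torsion class on their common curve. So $f^*f_*=16$ on $\Ab(Y)$, and $f_*$ is injective.

Over a component of $\{t=t'\}\subset S$, the involution $\rho$ acts on the fibres of $\mathcal J$ as multiplication by a sign $\epsilon$. Thus $[\epsilon]\circ\rho$ is a non-trivial involution of $\mathcal J$ which fixes a divisor. This divisor is the image of a divisor $\{t=t'\}$ of $X\times X$, at whose general point $X\times X\dto\mathcal J$ is \'etale. By Corollary \ref{rc}(iii), the quotient of $\mathcal J$ by $[\epsilon]\circ\rho$ is uniruled. So is the quotient by $[-1]$, which is fibred in rational curves. By Lemma \ref{reduce}(i) both quotients are rationally connected.

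Therefore $[\epsilon]\circ\rho$ and $[-1]$ both act as $-1$ on the degree zero part of $\Ab(\mathcal J)$. It follows that $\rho$ acts on this group as a sign. Since $f_*$ is injective, $\rho$ acts as the same sign on $e\Ab(Y)$.
\end{proof}

\section{Applications}

\subsection{Examples of dimension $3$}

\begin{proposition}\label{three}
Let $K=\C(t)$. Conjecture \ref{conj} holds for any Calabi--Yau threefold whose function field is that of one of the following surfaces over $K$:
\begin{enumerate}
\item a double plane branched along six lines defined over $K$, no three of them concurrent;
\item a double cover of $\PP^1\times\PP^1$ branched along a reduced sum of four curves of bidegree $(1,1)$ defined over $K$;
\item the elliptic surface $y^2=x(x-a)(x-b)$, where each of $a$, $b$ and $b-a$ is a product of two non-zero polynomials in $K[v]$ of degree at most $2$.
\end{enumerate}
\end{proposition}

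\begin{proof}
Case (1) is Theorem \ref{main} for Example \ref{ex} with $m=2$ and $r=3$.

In case (2), let $v$ be the coordinate on one factor. The surface is $w^2=z_1z_2z_3z_4$, where the $z_j$ are linear forms on the other factor with coefficients of degree $\le1$ in $v$. Their $2\times2$ minors are non-zero and of degree $\le2$ in $v$. These are the Pl\"ucker coordinates of $Z$. Up to order and sign they are the minors of a suitable basis of $Z^\perp$, so Theorem \ref{main2} applies.

In case (3), write $a=p_{14}p_{23}$, $b=p_{13}p_{24}$ and $b-a=p_{12}p_{34}$. The $p_{ij}$ satisfy the Pl\"ucker relation, and so define a plane $Z\subset K(v)^4$. On $Z$ we have $p_{12}z_j=p_{1j}z_2-p_{2j}z_1$ for $j=3,4$. With $x=p_{13}p_{14}z_2/z_1$, the product $z_1z_2z_3z_4$ equals $x(x-a)(x-b)$ up to a square. Again Theorem \ref{main2} applies.
\end{proof}

\subsection{Examples of arbitrary dimension}

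\begin{proposition}\label{double}
Let $W$ be a product of projective spaces of dimension $n\ge3$, and let $D\in|-2K_W|$ be a simple normal crossing divisor. Assume one of the following:
\begin{enumerate}
\item $W=\PP^1\times\PP^{d_1}\times\dots\times\PP^{d_q}$, and each component of $D$ is either a fibre over $\PP^1$ or the pull-back of a divisor of bidegree $(k,1)$, $k\ge0$, on some $\PP^1\times\PP^{d_\nu}$;
\item $W=(\PP^1)^3$, and $D$ is a sum of four divisors of degree $(1,1,1)$.
\end{enumerate}
Then the double cover $\bar X\to W$ branched along $D$ has a Calabi--Yau resolution $X$, and Conjecture \ref{conj} holds for $X$.
\end{proposition}

\begin{proof}
Blow up the pairwise intersections of the components of $D$, one pair at a time. At each step the strict transform of $D$ has simple normal crossings and lies in $|-2K|$, and at the end it is smooth. This gives a projective resolution $X$ with trivial canonical bundle. The singularities of $\bar X$ are quotient singularities, so $H^j(\OO_X)=H^j(\OO_W)\oplus H^j(K_W)$. This vanishes for $0<j<n$.

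The complements of $D$ in $W$ and in $\bar X$ are smooth and affine. The Lefschetz theorem gives $\pi_1(\bar X)=\pi_1(D)=\pi_1(W)=1$. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol}, so $X$ is a Calabi--Yau manifold.

In case (1), the generic fibre over $\PP^1$ is a Fermat cover with all $m_j=2$, and Theorem \ref{main} applies. Case (2) follows from Proposition \ref{three}(2).
\end{proof}

\begin{proposition}\label{ci}
Let $B$ be $\PP^1$ or $\PP^1\times\PP^1$, and let $-K_B=L_1+\dots+L_r$ with each $L_i$ trivial or ample. Assume $r(m-1)\ge2$, and let $a_{ij}\in H^0(B,L_i)$ be general. Then \eqref{fermat} defines a Calabi--Yau manifold $X\subset B\times\PP^{rm-1}$, and Conjecture \ref{conj} holds for $X$.
\end{proposition}

\begin{proof}
The linear systems have no base points, so $X$ is smooth. Its canonical bundle is trivial by adjunction. The equations with $L_i$ trivial define a Fano manifold, in which $X$ is a complete intersection of ample divisors. By the Lefschetz theorem, $X$ is a Calabi--Yau manifold. The maximal minors of $(a_{ij})$ are non-zero sections of $-K_B$, and so have degree $\le2$ in each variable. Theorem \ref{main} or Theorem \ref{main2} applies.
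\end{proof}

\begin{remark}
The varieties of Theorem \ref{main} need not have motives of abelian type. For example, take the double cover of $\PP^n$ branched along $2n+2$ very general hyperplanes. The pencil spanned by two of the hyperplanes has a Fermat cover as its generic member. For $n\ge3$ the monodromy of this family of $n$-folds is Zariski dense in the symplectic or orthogonal group \cite{SXZ}. By Deligne's criterion \cite[\S7]{Del}, the middle cohomology is then not in the tensor category generated by the cohomology of curves.
\end{remark}

\subsection{Quotients and coniveau}

\begin{corollary}
Let $X$ be as in Theorem \ref{main} or Theorem \ref{main2}.

\noindent{\rm(i)} The relation of Conjecture \ref{conj} holds on every smooth projective $n$-fold rationally dominated by $X$, in particular on resolutions of finite quotients of $X$.

\noindent{\rm(ii)} The Hodge substructure $\wedge^2H^n(X,\QQ)\subset H^{2n}(X\times X,\QQ)$ is supported on a divisor, as the generalized Hodge conjecture predicts.
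\end{corollary}

\begin{proof}
A dominant rational map induces a surjection on $0$-cycles of degree zero, which gives (i). For (ii), the correspondence $\frac12(1-(-1)^n\sigma)\circ(\pi\times\pi)$ of Lemma \ref{enough} kills all $0$-cycles. By Bloch and Srinivas \cite{BS}, it is rationally equivalent to a cycle supported on $D\times(X\times X)$, for a divisor $D\subset X\times X$. Its pull-back action is the identity on $\wedge^2H^n(X,\QQ)$. This deduction is Voisin's; see also \cite[\S2.1]{BLP}.
\end{proof}

\section{Questions}

\begin{question}
The determinant \eqref{delta} uses a matching between the hyperplanes over $t$ and those over $t'$. This is why the hyperplanes have to be defined over the base field. Does Theorem \ref{main} remain true when they are permuted by monodromy? A base change does not help directly, since it destroys the triviality of the canonical bundle.
\end{question}

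\begin{question}
Theorem \ref{main} deals with one variable of the base by a reflection, and Theorem \ref{main2} with a second by a Jacobian fibration. Can one continue along an arbitrary tower of fibrations over $\PP^1$? A test case is the general hypersurface of degree $(2,2,2,2)$ in $(\PP^1)^4$.
\end{question}

\end{document}
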